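\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\done}{\hfill$\square$}

\title{Perturbative Invariants and the Milnor Filtrations\\
of Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study surgery on links whose Milnor invariants of length at most $k$
vanish. With respect to these links, the $n$th perturbative invariant of
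rational homology spheres has finite type order exactly
$n+\lfloor 2n/(k-1)\rfloor$. For every $k$, the same numbers determine the
whole filtration that such links define on the free abelian group spanned
by integer homology spheres. It follows that the conjectures of
Garoufalidis and Rozansky comparing the three classical notions of order
hold for invariants with values in any abelian group, and that no finite
$k\geq4$ gives a reindexing of Ohtsuki's filtration.
\end{abstract}

\section{Introduction}

Let $M$ be a rational homology sphere (RHS). The trivial connection
contributes to Witten's $SU(2)$ invariant of $M$ at level $K-2$ the formal
series
\begin{equation}
\frac{\sqrt2\,\pi}{K^{3/2}\,|H_1(M,\Z)|^{3/2}}
\exp\left(\sum_{n\geq1}S_n(M)\left(\frac{i\pi}{K}\right)^n\right).
\end{equation}
L.~Rozansky \cite{Ro1} estimated the finite type order of $S_n$, that is,
the largest number of components of a surgery link $L\subset M$ for which
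\begin{equation}\label{alt}
\sum_{L'\subset L}(-1)^{\#L'}S_n(M_{L'})
\end{equation}
can be nonzero. The order depends on the class of links. It is $3n$ for
the algebraically split links of T.~Ohtsuki \cite{Oh1}, it is $2n$ if the
triple linking numbers vanish too, and it is at most $n$ for the boundary
links of S.~Garoufalidis \cite{Ga}. Write $O_N$, $O'_N$, $G_N$ for the sets
of invariants of integer homology spheres ($\Z$HS) of exact order $N$ in
these three senses. Garoufalidis and Rozansky conjectured that
\begin{equation}\label{conj}
O_{3n+1}=O_{3n+2}=O'_{2n+1}=\emptyset,\qquad O_{3n}=O'_{2n}=G_n .
\end{equation}

Much has been proved since. The finite type property for $\Z$HS was
established rigorously in \cite{KS}, and T.~Le \cite{Le} showed that the
invariant of \cite{LMO} is universal among rational finite type invariants.
Following \cite{GL1}, Garoufalidis, M.~Goussarov and M.~Polyak \cite{GGP}
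proved $O_{3n}=G_n$ for values in $\Z[1/2]$-modules. N.~Habegger and K.~Orr
\cite{HO1} introduced a filtration for each $k$ by means of links whose
Milnor invariants of length at most $k$ vanish. We call these links
\emph{$k$-split}. They proved that over $\Q$ the levels $k=2$ and $k=3$
agree after reindexing. C.~Lescop \cite{Les} computed the top alternating
sums of the configuration space invariant of RHS for the three classes of
\cite{Ro1}. To our knowledge the filtrations of level $k\geq4$ have not
been determined, even over $\Q$, and (\ref{conj}) has not been proved
without inverting 2.

We settle both questions. The answers are governed by the numbers
\begin{equation}\label{w}
w_k(n)=n+\left\lfloor\frac{2n}{k-1}\right\rfloor ,
\end{equation}
which equal $3n$ for $k=2$, $2n$ for $k=3$, and $n$ for large $k$. First,
$S_n$ has order exactly $w_k(n)$ with respect to rational surgeries on
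$k$-split links in RHS (Proposition~\ref{mainS}). Second, the level $k$
filtration of the ring spanned over $\Z$ by all $\Z$HS is
\begin{equation}\label{intro}
\cF^k_N=\sum_{w_k(n_1)+\cdots+w_k(n_r)\geq N}\cI_{n_1}\cdots\cI_{n_r}
\end{equation}
(Proposition~\ref{mainF}). Here the product is connected sum, and the
ideals $\cI_n$, which do not depend on $k$, are spanned by differences of
$Y_{2n-1}$-equivalent manifolds. For rational invariants of $\Z$HS the upper
estimate is a power count of the kind used in \cite{HO1,HO2}. What we add
is its validity over $\Z$ and for links in RHS, its sharpness for all $k$
and $n$, and the equality (\ref{intro}).

Section~\ref{s2} collects the results on claspers and on the LMO functor
that we quote. In Section~\ref{s3} we bound the tree diagrams of a
$k$-split link in a RHS, and we put a $k$-split link in a $\Z$HS into a
normal form. In Section~\ref{s4} we state and prove the two main
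propositions and deduce (\ref{conj}). Section~\ref{s5} explains why the
levels 2 and 3 are exceptional and what remains open.

\section{Surgery Formulas}\label{s2}

\subsection{Alternating Sums}

All manifolds are compact and oriented. Diffeomorphisms and equivalences
are relative to the boundary. The lower central series of a group is
$\Gamma_1\supset\Gamma_2\supset\cdots$. Let $\cM$ be the free abelian group
on the diffeomorphism classes of $\Z$HS. Connected sum makes it a
commutative ring with unit $1=S^3$.

A \emph{move} replaces a 3-dimensional submanifold by another manifold
with the same boundary. For disjoint moves $s_1,\dots,s_N$ in $M$ put
\begin{equation}
[M;s_1,\dots,s_N]=\sum_{I\subset\{1,\dots,N\}}(-1)^{|I|}M_I ,
\end{equation}
where $M_I$ is the result of the moves $s_I=(s_i)_{i\in I}$. For a surgery
link $L$ we write $[M;L]$, with one move for each component. Inversion
gives
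\begin{equation}\label{inv}
M_{\{1,\dots,N\}}=\sum_J(-1)^{|J|}[M;s_J].
\end{equation}
Suppose that $s_1$ is a succession of moves $t_1,\dots,t_r$ inside its
support, and let $M^j$ be the result of the first $j$ of them. Then
\begin{equation}\label{tel}
[M;s_1,s_2,\dots]=\sum_{j=1}^r[M^{j-1};t_j,s_2,\dots].
\end{equation}

\subsection{Claspers}

We use the graph claspers of Goussarov and K.~Habiro \cite{Go,Ha,GGP}. They
consist of nodes, edges and leaves. A connected clasper with one node and
three leaves is a \emph{Y-graph}. Surgeries on connected claspers with $d$
nodes generate the \emph{$Y_d$-equivalence}, which becomes finer as $d$
grows. Suppose that a leaf bounds a disk whose interior misses all claspers
and surgery links under consideration. The leaf is \emph{trivial} if its
framing is 0, and \emph{special} if its framing is $\pm1$. The disks of
different special leaves must be disjoint.

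We quote the following facts.

\begin{enumerate}
\item[(C1)] An edge between nodes can be broken into a Hopf pair of leaves
without changing the surgery. Surgery on a connected clasper with a trivial
leaf has no effect \cite{Ha,GGP}.

\item[(C2)] $Y_d$-equivalence preserves $\pi_1/\Gamma_{d+1}$ together with
the classes of boundary curves. In particular it preserves homology and
linking numbers. Any two $\Z$HS are $Y_1$-equivalent. So are any two integer
homology handlebodies $X,X'$ with the same boundary for which
$H_1(\partial X)\to H_1(X)$ and $H_1(\partial X)\to H_1(X')$ have the same
kernel \cite{Mat,Ha,AL,Ma1}.

\item[(C3)] Let $\kappa$ be a framed knot or arc in $X$. Its band sum with
the boundary of a genus one surface is a surgery on a Y-graph which lies
near the surface and has a meridian of $\kappa$ as one leaf. More generally,
the homotopy class of $\kappa$ can be multiplied by any element of
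$\Gamma_{d+1}\pi_1X$ by surgeries on trees with $d$ nodes. These surgeries
change neither $X$ nor any other given link in $X$ \cite{Ha,CT}.

\item[(C4)] Let an arc cut a leaf of a Y-graph $C$ into two framed knots.
Let $C'$, $C''$ be disjoint copies of the two Y-graphs which have these
knots in place of that leaf. In a neighborhood of $C$ and the arc, the
surgeries on $C$ and on $C'\cup C''$ give $Y_2$-equivalent results
\cite{GGP}, \cite[Appendix E]{Oh3}.

\item[(C5)] (J.-B.~Meilhan \cite[Theorem 3.2]{Me}.) Let $T$ be a tree with
$d\geq2$ nodes and $l$ special leaves, and let $U$ be a regular neighborhood
of $T$ and the disks of these leaves. Then $U_T$ is $Y_e$-equivalent to $U$,
where $e=d+l$ if $l<d$, $e=2d-1$ if $l=d$, and $e=2d$ if $l>d$.

\item[(C6)] Homology cylinders over a compact connected surface form a
finitely generated group modulo $Y_d$-equivalence. In particular
\[
\cH_n=\{\Z\mathrm{HS}\}/Y_{2n+1}
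\]
is a finitely generated abelian group, and $\cH_0=0$. The additive extension
$p_n:\cM\to\cH_n$ of the projection vanishes on $[M;C_1,\dots,C_c]$ whenever
the $C_i$ are Y-graphs and $c\geq2n+1$. See \cite{Go,Ha},
\cite[Sections 2, 3]{Ma1} and \cite[Section 10.3]{Oh4}.

\item[(C7)] The group $\cH_1$ is infinite cyclic and is generated by the
Poincar\'e sphere \cite{Ha,MM}. For a connected trivalent graph $\Lambda$,
let $S^3_\Lambda$ be obtained by surgery on a leafless clasper of shape
$\Lambda$. For $n\geq2$, the kernel of $\cH_n\to\cH_{n-1}$ is generated by
the classes of the $S^3_\Lambda$ with $2n$ nodes, and these classes satisfy
the AS and IHX relations. See \cite[Section 8.4]{Ha},
\cite[Appendix E]{Oh3} and \cite{Me}.
\end{enumerate}

Break a connected clasper $C$ into Y-graphs $C_1,\dots,C_d$. By (C1) surgery
on a proper subfamily has no effect, so
\begin{equation}\label{break}
[M;C,s_2,\dots]=\pm[M;C_1,\dots,C_d,s_2,\dots].
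\end{equation}
Together with (\ref{tel}) this gives a rule that we use repeatedly.

\begin{lemma}\label{rule}
If $s_1$ replaces $U$ by a $Y_d$-equivalent manifold, then
$[M;s_1,s_2,\dots]$ is an integer combination of sums
$[M^*;C_1,\dots,C_d,s_2,\dots]$. Here $M^*$ is obtained from $M$ by clasper
surgeries in $U$, and the $C_i$ are Y-graphs in the modified $U$.
\end{lemma}

\subsection{The LMO Functor}\label{lmo}

A \emph{$\Q$-Lagrangian cobordism} $g\to f$ is the exterior of a framed
tangle in a rational homology cube, with $g$ top arcs and $f$ bottom arcs,
such that the linking matrix of the top arcs is zero. The LMO functor
\cite{CHM,Ma2} assigns to such a cobordism $X$ the exponential of a series
$z(X)$ of connected Jacobi diagrams over $\Q$, with legs colored by the
arcs. We call the trivalent vertices of diagrams nodes. The parentheses on
the sets of arcs play no role below and are suppressed. We need three
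properties from these papers.

\begin{enumerate}
\item[(Z1)] The struts in $z(X)$ are given by half the linking matrix, and
$z(X\otimes X')=z(X)+z(X')$.
\item[(Z2)] $z(X\circ X')$ is the connected part of the sum of all ways to
glue all top legs of $\exp z(X)$ to all bottom legs of $\exp z(X')$ of the
same color.
\item[(Z3)] Surgery on a connected clasper with $d$ nodes does not change
the terms with fewer than $d$ nodes. Also $z(S^3_\Lambda)=\pm\Lambda$ modulo
terms with more nodes.
\end{enumerate}

A tree with at least one node and legs of a single color is zero by the AS
relation. So $z(\epsilon)$ contains no trees, where $\epsilon:1\to0$ is the
exterior of a trivial top arc. A solid torus $U$ which fills a top arc along
any slope other than its longitude is a $\Q$-Lagrangian cobordism $0\to1$.
The only tree in $z(U)$ is a strut. This strut is absent for the filling
that erases the arc.

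For a RHS $M$, regarded as a cobordism $0\to0$, the series $\exp z(M)$ is
the LMO invariant. Let $z_n(M)\in\cA_n$ be the part of $z(M)$ in the
rational space $\cA_n$ of connected trivalent diagrams with $2n$ nodes. The
trivial connection contribution is proportional to Ohtsuki's series
\cite{Ro1,Ro2}, which is recovered from the LMO invariant by the $sl_2$
weight system $W$ \cite{Oh2,KLO}. Thus
\begin{equation}\label{Sn}
S_n(M)=S_n(S^3)+c_n\,W(z_n(M))
\end{equation}
with a nonzero normalization constant $c_n$. We use $S_n$ only through
(\ref{Sn}), so no path integral enters the proofs.

\section{Links with Vanishing Milnor Invariants}\label{s3}

Let $L$ be an $N$-component algebraically split link in a RHS, with
exterior $E$. The \emph{longitude} $\ell_i$ is the primitive curve on the
$i$th boundary torus which vanishes in $H_1(E,\Q)$. Surgery on a sublink
gives a RHS exactly when none of the slopes is a longitude.

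\begin{definition}
Let $k\geq2$. An algebraically split link is $k$-split if every $\ell_i$
has finite order in $\pi_1E/\Gamma_k$. It is $\infty$-split if it is
$k$-split for all $k$.
\end{definition}

In a $\Z$HS, if all $\ell_i$ lie in $\Gamma_j$, then $\pi_1E/\Gamma_{j+1}$ is
free nilpotent by Milnor's theorem, and so has no torsion. By induction the
definition then says that $\ell_i\in\Gamma_k$, that is, that the Milnor
invariants of length at most $k$ vanish. In a RHS, the 2-split and 3-split
links are the first two classes of \cite{Ro1}.

Erasing a component, or performing surgery on it, replaces $\pi_1E$ by a
quotient. The remaining link is therefore still $k$-split.

A boundary link is $\infty$-split. Indeed, its Seifert surfaces define a
retraction of $\pi_1E$ onto a free group $F$ of meridians, and this
retraction kills the $\ell_i$. The meridians span $H_1(E,\Q)$, so the image
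of $F$ has finite index in the nilpotent group $\pi_1E/\Gamma_k$. Hence the
kernel of $\pi_1E/\Gamma_k\to F/\Gamma_k$ is finite.

Let $X$ be obtained from $E$ by drilling $N-1$ tunnels that connect the
boundary tori. Then $\pi_1E$ is the quotient of $\pi_1X$ by the commutators
$[m_i,\ell_i]$, where $m_i$ is a curve dual to $\ell_i$. If $L$ is $k$-split,
the $\ell_i$ have finite order in $\pi_1X/\Gamma_k$ as well. To see this,
suppose that they have finite order modulo $\Gamma_j$, with $j<k$. Then the
commutators have finite order modulo $\Gamma_{j+1}$. So the map
$\pi_1X/\Gamma_{j+1}\to\pi_1E/\Gamma_{j+1}$ has finite kernel, and the
induction continues. With the curves $m_i,\ell_i$ as meridians and
longitudes of top arcs, $X$ is a $\Q$-Lagrangian cobordism $N\to0$.

\subsection{Tree Diagrams}

For string links in a ball the next statement is part of the theorem of
Habegger and G.~Masbaum \cite{HM}. For $k=3$ it is contained in the appendix
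on triple linking numbers of \cite{Ma2}. We need it for all $k$ and for
homologically nontrivial links, so we give a proof. It follows the familiar
pattern of doubling and link homotopy.

\begin{proposition}\label{trees}
Let $X:N\to0$ be a $\Q$-Lagrangian cobordism whose longitudes have finite
order in $\pi_1X/\Gamma_k$. Then $z(X)$ contains no trees with fewer than
$k-1$ nodes.
\end{proposition}

Let $\gamma$ be the tangle with exterior $X$. Add a top arc $\kappa$ so that
the linking matrix stays zero. Let $\theta(\kappa)$ be the part of
$z(\gamma\cup\kappa)$ formed by trees with exactly one $\kappa$-leg.

We first show that $\theta(\kappa)$ depends only on the homotopy class of
$\kappa$ in $X$. A self-crossing change of $\kappa$ is a $\pm1$ surgery on a
small circle $\omega$ which has linking number zero with $\kappa$ and bounds
a disk disjoint from $\gamma$. Band $\omega$ to the top face, so that it
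becomes another top arc. Erasing $\kappa$ leaves $X\otimes\epsilon$. Hence
every tree of $z(\gamma\cup\kappa\cup\omega)$ with an $\omega$-leg also has
a $\kappa$-leg. At the level of trees, the surgery joins $\omega$-legs in
pairs by struts. A tree that uses such a strut is assembled from at least
two trees with $\omega$-legs, so it has at least two $\kappa$-legs. Thus
$\theta(\kappa)$ does not change.

For a trivial arc $\theta(\kappa)=0$. By (C3) and (Z3) it follows that if
$\kappa$ represents an element of $\Gamma_k\pi_1X$, then $\theta(\kappa)$
has no terms with fewer than $k-1$ nodes.

Now let $t\neq0$ be the tree part of $z(X)$ with the least number $d$ of
nodes, and suppose that $d<k-1$. By (Z1), $d\geq1$. Fix $i$ and choose $e>0$
with $\ell_i^e\in\Gamma_k\pi_1X$. Let $P:2\to1$ be the identity cobordism
with an additional 0-framed top arc $\kappa$, homotopic to the $e$th power
of the longitude. Its linking number is 0 with the other top arc and
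$\pm e$ with the bottom arc. In $\epsilon\circ P$ the arc $\kappa$ is
null-homotopic. So every tree of $z(P)$ with exactly one $\kappa$-leg has a
bottom leg.

Compose $X$ with $P$ at the $i$th arc. Every term of $\theta(\kappa)$ must
use a tree of $z(X)$. A term with $d$ nodes therefore consists of one tree
of $t$ and of struts. These terms add up to $\pm e\,\partial_it$, where
$\partial_it$ is the sum of all ways to recolor one $i$-leg of $t$ by
$\kappa$. Since $\kappa$ represents $\ell_i^e$, we get $\partial_it=0$.
Recoloring $\kappa$ back to $i$ and summing over $i$ gives $(d+2)t=0$, a
contradiction. \done

\subsection{A Normal Form}

Diagrams over $\Q$ cannot detect torsion, so for (\ref{intro}) we need a
geometric substitute for Proposition~\ref{trees}. Let $O$ be a trivial link
in a $\Z$HS, with disjoint spanning disks $D_i$. A \emph{leg} of a clasper
is a leaf which is a small 0-framed meridian of $O$. A family of disjoint
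claspers is \emph{in good position} if it meets the $D_i$ only in its legs,
once for each leg, and the disks of its special leaves miss the $D_i$.

\begin{proposition}\label{normal}
Let $L$ be a $k$-split link in a $\Z$HS, where $k<\infty$, and let $m\geq1$.
Up to $Y_m$-equivalence of its exterior, $L$ is obtained from a trivial link
$O$ in a $\Z$HS by surgery on trees in good position, each of one of the
following types:
\begin{enumerate}
\item[(a)] a Y-graph with exactly one leg;
\item[(b)] a tree with $d\geq k-1$ nodes, all of whose leaves are legs;
\item[(c)] a tree with $d\geq(k-1)/2$ nodes, one special leaf, and $d+1$
legs.
\end{enumerate}
\end{proposition}

The trees (c) are the clasper form of the twisted trees of J.~Conant,
R.~Schneiderman and P.~Teichner \cite{CST}, who prove related statements
for Whitney towers.

Let $V$ be the product of $[0,1]$ with a disk with $N$ holes, and let
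$F=\pi_1V$, with free generators $x_1,\dots,x_N$. Homology cylinders over
this surface are the exteriors of string links with zero linking matrix in
homology balls. The closure of $V$ is the trivial link $O\subset S^3$, and
$\Delta_i=D_i\cap V$ is a properly embedded vertical disk. For any homology
cylinder $X$, Stallings' theorem identifies $\pi_1X/\Gamma_j$ with
$F/\Gamma_j$.

Let $\mathsf L=\bigoplus\mathsf L_j$ be the free Lie ring on the $x_i$. If
the longitudes of $X$ lie in $\Gamma_j$, the Milnor invariant
\[
\mu_j(X)=\sum_ix_i\otimes\ell_i\in
\mathsf D_j=\ker(\mathsf L_1\otimes\mathsf L_j\to\mathsf L_{j+1})
\]
is defined. It is additive under stacking, and it vanishes exactly when the
longitudes lie in $\Gamma_{j+1}$.

\begin{lemma}\label{real}
For $j\geq k$, every element of $\mathsf D_j$ equals $\mu_j$ of a product of
cylinders $V_T$, where each $T$ is a tree of type (b) or (c) in good
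position and each $V_T$ has longitudes in $\Gamma_j$.
\end{lemma}

For a tree $t$ with ends labelled by $1,\dots,N$, put
$\eta(t)=\sum_vx_{i(v)}\otimes t_v$. Here $v$ runs over the ends, $i(v)$ is
the label, and $t_v$ is the Lie bracket read from $t$ with root $v$. The
group $\mathsf D_j$ is generated by the $\eta(t)$, where $t$ has $j-1$ nodes,
together with the elements $\frac12\eta(\langle r,r\rangle)$ when $j=2d+1$.
Here $\langle r,r\rangle$ consists of two copies of a rooted tree $r$ with
$d$ nodes, joined at their roots \cite[Section 1.3]{CST}.

A tree of type (b) and shape $t$ produces $\mu_j=\pm\eta(t)$ \cite{Ha,GL2}.
A half twist in an edge reverses the sign. Good position can be achieved
because $V$ cut along the $\Delta_i$ is a ball.

For the other generators, take a tree of shape $r$ whose root is a leg on an
additional strand with meridian $y$. After surgery on this tree all
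longitudes lie in $\Gamma_{d+1}$. Up to a common sign and modulo
$\Gamma_{d+2}$, the additional longitude is the bracket $r(x)$, and $\ell_i$
is $\sum_{i(v)=i}r_v(x,y)$. Each $\ell_i$ becomes trivial when $y=1$, so its
expansion in basic commutators has $y$ in every term. Close the additional
strand and perform $\pm1$ surgery on it. The root becomes a special leaf,
and $y$ becomes $\pm r(x)$ modulo $\Gamma_{d+2}$. Consequently
$\ell_i\in\Gamma_{2d+1}$ and
\[
\mu_{2d+1}=\pm\sum_{v\neq\mathrm{root}}x_{i(v)}\otimes r_v(x,r(x))
=\pm\tfrac12\eta(\langle r,r\rangle).
\]
The two signs of the surgery give the two signs here. \done

The next lemma is a relative form of the bordism argument of T.~Cochran,
A.~Gerges and Orr \cite{CGO}. It uses the theorem of K.~Igusa and Orr
\cite{IO} that $H_3(F/\Gamma_q)\to H_3(F/\Gamma_j)$ is zero for
$q\geq2j-1$.

\begin{lemma}\label{bord}
A homology cylinder $X$ with longitudes in $\Gamma_{2m+2}$ is
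$Y_m$-equivalent to a homology cylinder $X'$ which admits a map $X'\to V$
equal to the identity on the boundary.
\end{lemma}

The group $\pi_1(\partial V)$ is generated by the $x_i$ and the longitudes.
So the maps from $\pi_1X$ and $\pi_1V$ to $F/\Gamma_{2m+2}$ agree on it, and
they define a map from the closed manifold $X\cup(-V)$ to the classifying
space of that group. Put $Q=F/\Gamma_{m+1}$. The fundamental class vanishes
in $H_3(Q)=\Omega_3(Q)$. Hence there is a connected 4-dimensional cobordism
$B$ from $V$ to $X$, relative to the boundary, with a homomorphism
$\pi_1B\to Q$ which extends the given ones.

Choose a handle decomposition of $B$ without 0- and 4-handles. Since
$\pi_1V\to Q$ is onto, the core of each 1-handle can be closed by an arc in
$V$ to a circle which is trivial in $Q$. Surgery on this circle replaces the
1-handle by a 2-handle, and the homomorphism to $Q$ survives. Since
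$\pi_1X\to Q$ is onto, the 3-handles can be replaced in the same way. Thus
$X=V_A$ for a framed link $A\subset V$. Its components are null-homotopic in
the cobordism, so they lie in $\Gamma_{m+1}F$.

By (C3), surgeries on trees with $m$ nodes turn $A$ into a link
$A'\subset V$ with null-homotopic components. Then $X'=V_{A'}$ is
$Y_m$-equivalent to $X$. The inclusion of the exterior of $A'$ into $V$
extends over the surgery solid tori, because their meridians are
null-homotopic in $V$ and $\pi_2V=0$. \done

We can now prove Proposition~\ref{normal}. We may assume $m\geq k$. Put
$q=2m+2$, and present $L$ as the closure of a homology cylinder $X$. Its
longitudes have finite order in $\pi_1X/\Gamma_k=F/\Gamma_k$, so they lie in
$\Gamma_k$. By (C2), the $\mu_j$ with $j<q$ are defined on
$Y_q$-equivalence classes. Apply Lemma~\ref{real} for $j=k,\dots,q-1$ in the
group of these classes. We find that $X$ is $Y_q$-equivalent to
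$V_T\cdot X_0$, where $T$ is a family of trees of types (b) and (c) in good
position and $X_0$ has longitudes in $\Gamma_q$. Replace $X_0$ by the
cylinder $X'$ of Lemma~\ref{bord}.

Make the map $X'\to V$ transverse to the $\Delta_i$ and discard the closed
components of their preimages. This gives disjoint connected oriented
surfaces in $X'$ with boundaries $\partial\Delta_i$. Substitute them for the
corresponding pieces of the disks $D_i$. We obtain disjoint Seifert surfaces
for the closure of $V\cdot X'$. They meet the trees $T\subset V$ only at the
legs, and they miss the disks of the special leaves.

Write each Seifert surface as a boundary connected sum of genus one surfaces
and a disk that contains all its intersections with $T$. The boundaries of
these disks form a trivial link $O$. By (C3) the genus one summands are
produced by Y-graphs of type (a). Together with $T$ they are in good
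position. \done

\section{Finite Type Invariants}\label{s4}

\subsection{Definitions and Main Results}

From now on $k$ is an integer $k\geq2$, or $\infty$, or the symbol $\rb$. By
a $\rb$-split link we mean a boundary link. We extend (\ref{w}) by
$w_\infty(n)=w_\rb(n)=n$.

\begin{definition}
An invariant of RHS has level $k$ order at most $N$ if its alternating sum
(\ref{alt}) vanishes for every $(N+1)$-component $k$-split link in every
RHS, with arbitrary surgery slopes other than the longitudes. For invariants
of $\Z$HS we use links in $\Z$HS and $\pm1$ surgeries. The order is the least
such $N$.
\end{definition}

Let $\cF^k_N\subset\cM$ be spanned by the $[M;L]$, where $L$ is a
$\pm1$-framed $N$-component $k$-split link in a $\Z$HS $M$. An invariant of
$\Z$HS with values in an abelian group has order at most $N$ exactly when it
vanishes on $\cF^k_{N+1}$. The identity
$[M;L_1\cup L']=[M;L']-[M_{L_1};L']$ shows that the filtration decreases.
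Split unions of links show that $\cF^k_N\cF^k_{N'}\subset\cF^k_{N+N'}$, so
each $\cF^k_N$ is an ideal. Also $\cF^\rb_N\subset\cF^k_N$.

For $n\geq1$ let $\cI_n$ be the kernel of the ring homomorphism
$\cM\to\Z[\cH_{n-1}]$. It is spanned by the differences of
$Y_{2n-1}$-equivalent $\Z$HS.

\begin{proposition}\label{mainS}
For every $k$ and every $n\geq1$, the invariant $S_n$ of RHS has level $k$
order exactly $w_k(n)$.
\end{proposition}

\begin{proposition}\label{mainF}
For every $k$ and every $N\geq1$, the following equality holds in $\cM$:
\begin{equation}\label{main}
\cF^k_N=\sum_{w_k(n_1)+\cdots+w_k(n_r)\geq N}\cI_{n_1}\cdots\cI_{n_r}.
\end{equation}
\end{proposition}

\subsection{An Upper Estimate for Rational Homology Spheres}

Let $L$ be a $k$-split link with $N>w_k(n)$ components. We show that the
alternating sum of $z_n$ vanishes. The cases $k=\infty,\rb$ follow from the
case $k=2n+2$, so we assume that $k$ is finite.

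Let $X:N\to0$ be the drilled exterior of $L$ from Section~\ref{s3}. Let $U_i$
and $U_i'$ be the solid tori that fill the $i$th torus before and after the
surgery. Then $M_I$ is the composition of $X$ with a tensor product of solid
tori. The $i$th of them contributes
\[
z(U_i)+\varepsilon_i\,\big(z(U_i')-z(U_i)\big),
\]
where $\varepsilon_i=1$ for $i\in I$ and $\varepsilon_i=0$ otherwise. By
(Z2), $z_n(M_I)$ is a polynomial in the $\varepsilon_i$. The alternating sum
kills every monomial which omits one of these variables. So only those
connected gluings remain which use at least one diagram from each of the $N$
solid tori.

Such a gluing has $2n$ nodes and Euler characteristic $-n$. A diagram from a
solid torus contributes its own Euler characteristic minus its number of
legs. It has at least one leg, because the gluing is connected and $N\geq2$.
Since it is a strut or contains a loop, its contribution is at most $-1$. A
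diagram from $z(X)$ contributes 1 if it is a tree, and at most 0 otherwise.
By Proposition~\ref{trees} there are at most $\lfloor2n/(k-1)\rfloor$ such
trees. Therefore
\[
-n\leq\left\lfloor\frac{2n}{k-1}\right\rfloor-N ,
\]
which contradicts $N>w_k(n)$. By (\ref{Sn}), $S_n$ has order at most
$w_k(n)$.

\subsection{An Upper Estimate over the Integers}

We now prove the same estimate for the map $p_n$ of (C6). The first step is
to show that a Y-graph with a special leaf counts twice. The reduction to
linking numbers in the proof is modelled on \cite{GGP,AL}. The additional
point is to keep track of special leaves in the error terms.

\begin{lemma}\label{key}
Let $C=(C_1,\dots,C_c)$ be disjoint Y-graphs in a $\Z$HS $M$. Suppose that on
each of $h$ of them one special leaf is marked. If $n\geq1$ and
$c+h\geq2n+1$, then $p_n[M;C]=0$.
\end{lemma}

We use descending induction on $c$. For $c\geq2n+1$ the statement is (C6).
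So we may assume that $p_n$ kills all sums with $c+1$ Y-graphs and at least
$h-1$ marked leaves.

\emph{Step 1. The value $p_n[M;C]$ depends only on the marking and the
linking matrix of the leaves.} Here the leaves are oriented by orienting the
surfaces that underlie the Y-graphs. Let $U$ be a regular neighborhood of the
union of $C$, the marked disks, and $c-1$ arcs connecting the components. It
is a handlebody. If $(M',C')$ has the same data, there is an orientation
preserving diffeomorphism $U\to U'$ which takes $C$ to $C'$. The exteriors of
$U$ and $U'$ are integer homology handlebodies, and the kernels in (C2) are
determined by the linking matrix. So the exteriors are $Y_1$-equivalent. By
Lemma~\ref{rule}, $[M;C]-[M';C']$ is a combination of sums with $c+1$
Y-graphs and $h$ marked leaves, and $p_n$ kills it.

\emph{Step 2. The value is additive in each unmarked leaf.} Cut such a leaf
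of $C_1$ by an arc which misses the rest of $C$ and the marked disks. Let
$C_1',C_1''$ be as in (C4), let $s$ be the simultaneous surgery on both, and
put $R=(C_2,\dots,C_c)$. Then
\[
[M;s,R]=[M;C_1',R]+[M;C_1'',R]-[M;C_1',C_1'',R].
\]
The last term has $c+1$ Y-graphs and keeps the marked leaves of $R$, of which
there are at least $h-1$. By (C4) and Lemma~\ref{rule} with $d=2$, the
difference $[M;C_1,R]-[M;s,R]$ is a combination of sums of the same kind.
Hence
\[
p_n[M;C_1,R]=p_n[M;C_1',R]+p_n[M;C_1'',R].
\]
Each of the two families on the right again has $h$ marked leaves.

\emph{Step 3. Reduction to one tree.} By Step 1 we may take $M=S^3$ and
realize the linking matrix as we like. Start from a split union of 0-framed
Hopf links and of unknots with framings $0,\pm1$. Make each unmarked leaf a
band sum of some of these circles, using each circle once. By Step 2 we may
assume that each leaf is a single circle. It then has linking number $\pm1$
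with exactly one other leaf and framing 0, or it links no other leaf and has
framing 0 or $\pm1$.

By Step 1 again, we may assume that $C$ is obtained by breaking the edges of
connected claspers which lie in disjoint balls, and that all leaves of these
claspers are trivial or special. If some leaf is trivial, then $[S^3;C]=0$.
If there are several balls, then $[S^3;C]\in\cI_1^2$, and $p_n$ kills
$\cI_1^2$ because it is additive under connected sum.

Otherwise, rejoin the edges of a spanning tree. By (\ref{break}),
$[S^3;C]=\pm(S^3_T-1)$, where $T$ is a tree with $c$ nodes and at least $h$
special leaves. Since $2c\geq c+h\geq2n+1$, we have $c\geq n+1\geq2$. By
(C5), $S^3_T$ is $Y_e$-equivalent to $S^3$ with
$e=\min(c+h,2c-1)\geq2n+1$. So $p_n[S^3;C]=0$. \done

\begin{proposition}\label{upper}
If $L$ is a $\pm1$-framed $k$-split link in a $\Z$HS $M$ with $N>w_k(n)$
components, then $p_n[M;L]=0$.
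\end{proposition}

As before, we may assume that $k$ is finite. Since $N$ is an integer and
$w_k(n)=\lfloor n(k+1)/(k-1)\rfloor$, the hypothesis says that
\begin{equation}\label{N}
\frac{k-1}{k+1}\,N>n .
\end{equation}
A $Y_{2n+1}$-equivalence of the exterior does not change $p_n[M;L]$. So we
may assume that $L$ is obtained from $O\subset M'$ by surgery on trees as in
Proposition~\ref{normal}. By (\ref{inv}), $[M;L]$ is a signed sum of the
elements $[M';O,\mathcal T]$, where $\mathcal T$ runs over the subfamilies of
these trees. Fix $\mathcal T$.

If some component of $O$ carries no leg of $\mathcal T$, surgery on it has no
effect and $[M';O,\mathcal T]=0$. Otherwise let $\Sigma$ be the set of
components which carry exactly one leg. Such a leg is a trivial leaf if the
component is erased, and it is a special leaf after surgery on the component.
(Meilhan \cite{Me} treats Brunnian links in this way.) Hence
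\begin{equation}\label{Sigma}
[M';O,\mathcal T]=\sum_{I\supset\Sigma}(-1)^{|I|}[M'_{O_I};\mathcal T].
\end{equation}
For $T\in\mathcal T$ let $u(T)$ be its number of legs, with the legs on
$\Sigma$ counted twice. Each component of $O$ contributes at least 2 to these
counts, so
\begin{equation}\label{u}
\sum_Tu(T)\geq2N .
\end{equation}

Let $T$ have $d$ nodes. Let $l$ be its number of legs on $\Sigma$, increased
by one for type (c). Thus $T$ has $l$ special leaves in every term of
(\ref{Sigma}), and $l\leq d+2$. Define $e(T)$ by the second column of the
following table. The other columns record $u(T)$, which is $1+l$, $d+2+l$ and
$d+l$ for the three types.
\[
\begin{array}{l|c|ccc}
 & e & u,\ \text{type (a)} & u,\ \text{type (b)} & u,\ \text{type (c)}\\ \hline
d=1,\ l=0 & 1 & 1 & 3 & \\
d=1,\ l\geq1 & 2 & 2 & \leq6 & \leq4\\
d\geq2,\ l<d & d+l & & d+l+2 & d+l\\
d\geq2,\ l=d & 2d-1 & & 2d+2 & 2d\\
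d\geq2,\ l>d & 2d & & \leq2d+4 & \leq2d+2
\end{array}
\]
For type (a) we have $e/u=1$. For type (b) every row gives
$e/u\geq d/(d+2)$; in the fourth row this is equivalent to $d\geq2$. For type
(c) every row gives $e/u\geq d/(d+1)$. In view of the bounds on $d$ in
Proposition~\ref{normal}, we have $e/u\geq(k-1)/(k+1)$ in all cases. Now
(\ref{N}) and (\ref{u}) give
\[
\sum_Te(T)\geq2n+1 .
\]

Consider one term of (\ref{Sigma}). By (C5) and Lemma~\ref{rule} we can
replace each tree $T$ with $d\geq2$ by $e(T)$ Y-graphs. These replacements
take place in disjoint neighborhoods, which miss the other trees and their
disks. On each tree with $d=1$ and $l\geq1$ we mark one special leaf. The
term becomes a combination of sums with $c+h=\sum e(T)$, and Lemma~\ref{key}
applies. \done

We deduce the inclusion $\subset$ in (\ref{main}). The right side contains
$\cI_{N+1}$, so we may compute in $\cM/\cI_{N+1}=\Z[\cH_N]$, writing $\cH_N$
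multiplicatively. Let $L\subset M$ be $k$-split with $N$ components. For
$J\subset\{1,\dots,N\}$ put
\[
g_J=\prod_{I\subset J}M_I^{\,(-1)^{|J|-|I|}}\in\cH_N ,
\qquad\text{so that}\qquad M_I=\prod_{J\subset I}g_J .
\]
Write $g_J=1+(g_J-1)$ for $J\neq\emptyset$ and expand. The sum over $I$
leaves
\begin{equation}\label{cover}
[M;L]=(-1)^Ng_\emptyset\sum_{\mathcal J}\prod_{J\in\mathcal J}(g_J-1),
\end{equation}
where $\mathcal J$ runs over the families of nonempty subsets whose union is
$\{1,\dots,N\}$.

Let $n_J$ be the least $n\geq1$ with $w_k(n)\geq|J|$. Then $n_J\leq N$, and
$g_J$ is trivial in $\cH_{n_J-1}$. This is clear for $n_J=1$, and for $n_J>1$
it is Proposition~\ref{upper} applied to the sublink $L_J$. So $g_J-1$ lies
in the image of $\cI_{n_J}$. Every product in (\ref{cover}) has
$\sum w_k(n_J)\geq\sum|J|\geq N$, which proves the inclusion.

\subsection{An Exact Estimate}

The opposite inclusion rests on a construction that turns edges of a clasper
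into link components. It is related to the realizations of graphs by links in
\cite{Oh1,HO1,GGP}, and its second part is close to the result of \cite{GGP}
on boundary links.

\begin{lemma}\label{cut}
Let $C$ be a connected clasper in a $\Z$HS $M$, and let $\mathcal E$ be a set
of $N\geq1$ edges between nodes of $C$.
\begin{enumerate}
\item[(i)] If $k$ is finite and every component of $C\setminus\mathcal E$ has
at least $k-1$ nodes, then $M_C-M\in\cF^k_N$.
\item[(ii)] If the edges of $\mathcal E$ have $2N$ distinct endpoints, then
$M_C-M\in\cF^\rb_N$.
\end{enumerate}
\end{lemma}

Break each edge $e\in\mathcal E$ into a Hopf pair inside a small ball. Let
$C^0$ be obtained by replacing each pair by two trivial leaves $f_e,f'_e$.
The Hopf pair is restored by three $\pm1$ surgeries in the ball, on circles
that bound disjoint disks. Two of the circles are meridians of $f_e$ and
$f_e'$, and they change the framings. The third goes once around both leaves.
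It links them and returns their framings to zero. Let $s_e$ be the
combination of the three surgeries, regarded as a move in $M_{C^0}$.

If some of the $s_e$ are omitted, every component of the resulting clasper
has a trivial leaf, because $C$ is connected. Hence
\[
[M_{C^0};(s_e)_{e\in\mathcal E}]=(-1)^N(M_C-M).
\]
By (\ref{tel}) the left side is a sum of $3^N$ terms $[M_{C'};O]$. Here $C'$
differs from $C^0$ only in the framings of leaves, and $O$ consists of one
circle from each ball. So $O$ is a trivial link in $M$.

In case (i), the exterior of $O$ in $M_{C'}$ is $Y_{k-1}$-equivalent to its
exterior in $M$. By (C2), $O$ is $k$-split in $M_{C'}$.

In case (ii), break $C'$ into Y-graphs. The neighborhood of each of them
meets the spanning disks of $O$ in at most one meridian disk. After the
surgery the boundary of that disk is still null-homologous in the modified
neighborhood, so it bounds an oriented surface there. Substituting these
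surfaces gives disjoint Seifert surfaces for $O$ in $M_{C'}$. \done

\begin{proposition}\label{lower}
For all $k$ and $n\geq1$ we have $\cI_n\subset\cF^k_{w_k(n)}$.
\end{proposition}

We first show that for each $j\geq1$ the kernel of $\cH_j\to\cH_{j-1}$ is
generated by the classes of manifolds $M$ with $M-1\in\cF^k_{w_k(j)}$.

For $j=1$ we take the Poincar\'e sphere. It is obtained by $\pm1$ surgery on
the Borromean rings, on the Whitehead link, and on the trefoil. These links
are 2-split, 3-split and boundary respectively, and their proper sublinks are
trivial. This suffices, since $w_2(1)=3$, $w_3(1)=2$, and $w_k(1)=1$ for all
other $k$.

For $j\geq2$ we use the generators $S^3_\Lambda$ of (C7). Apply AS and IHX
inside a spanning tree of $\Lambda$, in the same way as one writes a Lie
bracket as an integer combination of left-normed brackets. This reduces us to
graphs whose $2j$ nodes lie on one embedded path. If $w_k(j)=j$, take every
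other edge of the path and apply Lemma~\ref{cut}(ii). Otherwise
$t=\lfloor2j/(k-1)\rfloor\geq1$. Divide the nodes among $t$ disjoint subpaths
with at least $k-1$ nodes each. These subpaths contain $2j-t$ of the $3j$
edges of $\Lambda$. Lemma~\ref{cut}(i) applies to the remaining $j+t=w_k(j)$
edges.

Now put $N=w_k(n)$ and $n'=3N$. A connected clasper with $2n'+1$ nodes has a
spanning tree with $6N$ edges, each of which meets at most four others. So it
has $N$ edges with distinct endpoints, and Lemma~\ref{cut}(ii) gives
$\cI_{n'+1}\subset\cF^\rb_N\subset\cF^k_N$. Thus the class of $M$ modulo
$\cF^k_N$ defines a homomorphism from $\cH_{n'}$ to the group of units of
$\cM/\cF^k_N$. It is trivial on the generators found above for
$n\leq j\leq n'$, because $w_k(j)\geq N$. These generate the kernel of
$\cH_{n'}\to\cH_{n-1}$. So the homomorphism factors through $\cH_{n-1}$, that
is, $\cI_n\subset\cF^k_N$. \done

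Since the filtration is multiplicative, Proposition~\ref{lower} gives the
inclusion $\supset$ in (\ref{main}). This completes the proof of
Proposition~\ref{mainF}.

Let $\Lambda$ be a circle with $n$ bubbles inserted. Its $sl_2$ weight is 3
times the $n$th power of the adjoint Casimir number, up to sign, and so is
nonzero. By (Z3) and (\ref{Sn}), $S_n$ does not vanish on
$S^3_\Lambda-1\in\cI_n\subset\cF^k_{w_k(n)}$. Hence (\ref{alt}) is nonzero
for some $k$-split link with $w_k(n)$ components. This completes the proof of
Proposition~\ref{mainS}. The same argument applies with the weight system of
any simple Lie algebra in place of $W$.

\subsection{Comparison of the Orders}

For $k=2,3,\infty,\rb$ the function $w_k$ is linear. The right sides of
(\ref{main}) for these four values therefore differ only in their indexing.

\begin{corollary}
For all $n\geq1$ the following subgroups of $\cM$ coincide:
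\[
\cF^2_{3n-2}=\cF^2_{3n-1}=\cF^2_{3n}=\cF^3_{2n-1}=\cF^3_{2n}
=\cF^\infty_n=\cF^\rb_n .
\]
In particular, (\ref{conj}) holds for invariants of $\Z$HS with values in any
abelian group.
\end{corollary}

An invariant which is additive under connected sum kills every product of two
or more of the ideals $\cI_n$. So (\ref{main}) extends the order formula to
all such invariants.

\begin{corollary}
Let $\lambda$ be an additive invariant of $\Z$HS, with values in any abelian
group, which factors through $\cH_n$ but not through $\cH_{n-1}$. Then
$\lambda$ has level $k$ order exactly $w_k(n)$ for every $k$.
\end{corollary}

Over $\Q$ we can list all invariants of a given order.

\begin{corollary}\label{rational}
A rational invariant of $\Z$HS has level $k$ order at most $N$ if and only if
it is a polynomial of weighted degree at most $N$ in the coordinates of
$z_1,z_2,\dots$, where $z_n$ has weight $w_k(n)$. Consequently
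\[
\sum_{N\geq0}\dim\big((\cF^k_N/\cF^k_{N+1})\otimes\Q\big)\,x^N
=\prod_{n\geq1}\big(1-x^{w_k(n)}\big)^{-\dim\cA_n}.
\]
\end{corollary}

By (C7) and (Z3), $(z_1,\dots,z_N)$ identifies $\cH_N\otimes\Q$ with
$\cA=\cA_1\oplus\cdots\oplus\cA_N$. The kernel of $\cH_N\to\cH_{n-1}$ spans
$\cA_n\oplus\cdots\oplus\cA_N$. Since $\cH_N$ is a finitely generated abelian
group, the exponential identifies
$\big(\cM/(\cI_{N+1}+\cI_1^{N+1})\big)\otimes\Q$ with the symmetric algebra
of $\cA$ modulo products of more than $N$ factors. It takes $\cI_n$ to the
ideal generated by the $\cA_j$ with $j\geq n$. By (\ref{main}),
$(\cM/\cF^k_{N+1})\otimes\Q$ is then the quotient of the symmetric algebra by
the monomials of weight greater than $N$. \done

\section{Discussion}\label{s5}

In \cite{Ro1} the three orders of $S_n$ appear as $n/(1-\mathrm{si})$, where
the slope index $\mathrm{si}$ is $2/3$, $1/2$ or $0$. Formula (\ref{w})
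assigns to $k$-split links the index $2/(k+1)$ and rounds the result down.
Only for the three original indices is the rounding never needed. For the
others it takes place separately in each connected component of a diagram,
and this changes the filtration. Let $4\leq k<\infty$ and $2n\geq k-1$. The
invariants $S_1^n$ and $S_n$ of $\Z$HS both have Ohtsuki order $3n$. By
Corollary~\ref{rational} the first has level $k$ order $n$, while the second
has order greater than $n$. So the coincidence of the levels 2 and 3 found in
\cite{HO1} extends to no other finite level.

The comparison in \cite{GGP} goes through the filtration by the number of
Y-graphs, with two Y-graphs for each component of a boundary link. That
correspondence fails over $\Z$, because the Rochlin invariant has degree one
in the Y-graph filtration. The ideals $\cI_n$ avoid the difficulty by giving
the Rochlin and Casson invariants the same weight, and Lemma~\ref{key} shows
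that the link filtrations do likewise.

Two questions are left open. We have not determined whether the groups
$\cH_n$ have torsion; Proposition~\ref{mainF} holds in either case. Nor have
we classified all finite type invariants of RHS under arbitrary rational
surgeries. The answer there must differ from (\ref{conj}), since
$\log|H_1(M,\Z)|$ has order one at every level.

\end{document}
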